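# Flatness and completion by inverting a shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli proved that completion at a weakly proregular ideal preserves adic flatness. More generally, the limit of a flat adic system is adically flat, and it is flat if the ring is noetherian. We give short, self-contained proofs of these theorems at full strength. Derived categories, derived completion and the MGM equivalence are replaced by one localization: we invert the shift operator on a product of Koszul complexes.

## 1. Introduction

### The theorems

Let $A$ be a commutative ring and $I$ an ideal. Put $A_k=A/I^k$ for $k\ge1$, and $\widehat M=\varprojlim M/I^kM$. Unmarked tensor products and Tor groups are over $A$.

A module is *$I$-torsion* if each element is killed by a power of $I$. A module $M$ is *adically flat* if $\operatorname{Tor}_i(N,M)=0$ for all $i>0$ and all $I$-torsion modules $N$.

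An *adic system* is an inverse system $(M_k)_{k\ge1}$ whose transition maps induce isomorphisms $M_{k+1}/I^kM_{k+1}\cong M_k$. It is *flat* if each $M_k$ is flat over $A_k$.

Given $a_1,\dots,a_n\in A$, let $K(e)$ be the Koszul complex on $a_1^e,\dots,a_n^e$. In homological degree $p$ it has a basis $\varepsilon_S$ indexed by the $p$-element subsets $S\subseteq\{1,\dots,n\}$. For $e'\ge e$ there is a chain map
$$K(e')\to K(e),\qquad \varepsilon_S\mapsto a_S^{\,e'-e}\varepsilon_S,\qquad\text{where } a_S=\prod_{j\in S}a_j .$$
The ideal $I$ is *weakly proregular* if it has generators $a_1,\dots,a_n$ such that, for each $e$, this map is zero on all $H_p$ with $p>0$ for some $e'>e$.

**Theorem 1** ([Y, Theorem 0.4]). *If $I$ is weakly proregular and $M$ is adically flat, then $\widehat M$ is adically flat.*

**Theorem 2** ([Y, Theorem 0.6]). *Let $(M_k)$ be a flat adic system with limit $L$.*

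1. *If $I$ is weakly proregular, then $L$ is adically flat.*
2. *If $A$ is noetherian, then $L$ is flat.*

If $M$ is adically flat, then $-\otimes M$ is exact on $A_k$-modules, so $(M/I^kM)$ is a flat adic system. Hence Theorem 2(2) contains [Y, Theorems 0.1 and 0.5]: over a noetherian ring, the completion of a flat module is flat, and so is every complete adically flat module. We also prove [Y, Theorem 0.2], as Lemma 3.

### Previous proofs

Yekutieli deduces Theorem 1 from the theory of derived torsion and completion in [PSY]. The key input is the isomorphism $\mathrm R\Gamma_I M\cong \mathrm R\Gamma_I\mathrm L\Lambda_I M$ underlying the MGM equivalence. He then proves Theorem 2 using free resolutions of adic systems and modules of decaying functions. Positselski treats completed free modules in [P1, §5]. In [P2] he shows that, for finitely generated $I$, weak proregularity is necessary in Theorem 1.

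The shortest previous route to Theorem 1 that I know uses derived completion [GM; PSY; SP, Tag 091N], for which Schenzel [S] gives an explicit model. That route has four steps:

- construct the derived completion of $M$, which is a complex;
- identify it with $\widehat M$, using weak proregularity and a $\varprojlim^1$ sequence;
- prove that the map from $M$ to this complex becomes a quasi-isomorphism after tensoring with a Koszul complex;
- pass from the Koszul complex to arbitrary torsion modules.

Theorem 2(2) appeared earlier in the Stacks Project [SP, Tag 0912]. That proof uses the Artin–Rees lemma to show that certain towers of Tor groups are pro-zero. It then proves $N\otimes L=\varprojlim N\otimes M_k$ for finitely generated $N$, and deduces flatness by a second limit argument. For principal ideals there is a short derived-category form of the argument [B, Proposition 5.1], credited there to Bhatt, Morrow and Scholze. An elementary proof for completions of flat modules, due to Gabber and Ramero, is reported in [Y].

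### What is new

The statements are known. The main contribution is the proof of Theorem 1, which to my knowledge is new. It constructs no derived completion and needs none of the comparison theorems above.

We present $\widehat M$ as a module of convergent series modulo telescoping series. The telescoping map is $1-s$, where $s$ is the shift. Inverting $s$ on a product of Koszul complexes shows that $s$ is locally nilpotent on the relevant Tor groups, so $1-s$ is invertible on them.

Theorem 2(1) then follows by dimension shifting. For Theorem 2(2) the gain is smaller. The pro-zero statement is the one used in [SP] and [B], but the deduction becomes a single long exact sequence. We also show that the Artin–Rees lemma can be avoided.

The operator $1-s$ on a product goes back to Milnor, and Greenlees and May [GM] apply it to Koszul complexes. Our dimension shifting is a one-step version of Yekutieli's resolutions of adic systems.

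### Tools

We use the long exact sequence of Tor, the fact that Tor commutes with direct limits, and the following elementary facts.

For an inverse system $(X_k)$ with transition maps $f_k:X_{k+1}\to X_k$, the *shift* on $\prod X_k$ is given by $(sx)_k=f_k(x_{k+1})$. The kernel of $1-s$ is $\varprojlim X_k$. If all $f_k$ are onto, then $1-s$ is onto, as one sees by solving recursively. By the snake lemma, a short exact sequence of inverse systems therefore stays exact in the limit if its first term has surjective transitions.

For an $A[s]$-module $X$, the localization $X[s^{-1}]$ is the direct limit of $X\xrightarrow{s}X\xrightarrow{s}\cdots$. If it is zero, then every element of $X$ is killed by a power of $s$. In that case $1-s$ is bijective on $X$, with inverse $1+s+s^2+\cdots$.

## 2. Proof of Theorem 1

Choose $0<e_1<e_2<\cdots$ so that each map $K(e_{k+1})\to K(e_k)$ is zero on homology in positive degrees. The ideals $J_k=(a_1^{e_k},\dots,a_n^{e_k})$ are cofinal with the powers of $I$, so $\widehat M=\varprojlim M/J_kM$. Put
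$$C=\prod_k \bigl(K(e_k)\otimes M\bigr),\qquad B=\operatorname{im}(C_1\to C_0)=\prod_k J_kM .$$
The shift makes $C$ a complex of $A[s]$-modules. On $B$ it is $(b_1,b_2,\dots)\mapsto(b_2,b_3,\dots)$. Fix an $I$-torsion module $N$.

**Step 1. The shift kills $H_p(C)$ for $p>0$.**

Homology commutes with products. So it suffices to show that the natural map $H_p(K)\otimes M\to H_p(K\otimes M)$ is bijective for $K=K(e)$. This is clear if $M$ is flat. In general, let $Z_p$ denote the cycles of $K$, and consider
$$0\to dK_{p+1}\to Z_p\to H_p(K)\to0,\qquad 0\to Z_{p+1}\to K_{p+1}\to dK_{p+1}\to0 .$$
The $K_p$ are free and the $H_p(K)$ are $I$-torsion. By induction, starting from $Z_0=K_0$, every term has vanishing higher Tor with $M$. So these sequences stay exact after tensoring with $M$, as required.

**Step 2. The map $1-s$ is bijective on $\operatorname{Tor}_i(N,B)$ for every $i\ge0$.**

By Step 1, inverting $s$ gives an exact sequence
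$$0\to C_n[s^{-1}]\to\cdots\to C_1[s^{-1}]\to B[s^{-1}]\to0. \tag{1}$$
For $p\ge1$, the $A[s]$-module $C_p$ is the direct sum of the modules $C_S=\prod_k\varepsilon_S\otimes M$ with $|S|=p$.

Since $e_{k+1}>e_k$, on $C_S$ we have $s=a_St$ for an $A$-linear endomorphism $t$, which therefore commutes with $s$. So $a_S$ acts invertibly on $C_S[s^{-1}]$, and hence on $\operatorname{Tor}_i(N,C_S[s^{-1}])$. But $a_S\in I$, and this Tor module is $I$-torsion, being a subquotient of a direct sum of copies of $N$. It is therefore zero, for every $i\ge0$.

Breaking (1) into short exact sequences, we obtain
$$\operatorname{Tor}_i(N,B)[s^{-1}]=\operatorname{Tor}_i(N,B[s^{-1}])=0\qquad(i\ge0),$$
which proves the claim.

**Step 3. Summing series.**

There is an exact sequence
$$0\to B\xrightarrow{\ u\ }M\oplus B\xrightarrow{\ v\ }\widehat M\to0, \tag{2}$$
where
$$u(b)=(-b_1,\,(1-s)b),\qquad v(x,c)=x+\sum_{k\ge1}c_k .$$
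To see that $v$ is onto, represent an element of $\widehat M$ by a sequence $(y_k)$ with $y_{k+1}-y_k\in J_kM$, and take $x=y_1$ and $c_k=y_{k+1}-y_k$.

Given $(x,c)$, the equations $-b_1=x$ and $b_k-b_{k+1}=c_k$ have the unique solution $b_k=-(x+c_1+\dots+c_{k-1})$ in $M$. This solution lies in $B$ exactly when $v(x,c)=0$. So (2) is exact.

By Step 2, $\operatorname{Tor}_i(N,u)$ is injective for all $i\ge0$. It is bijective for $i>0$, because then $\operatorname{Tor}_i(N,M)=0$. The long exact sequence of (2) gives $\operatorname{Tor}_i(N,\widehat M)=0$ for $i>0$. ∎

## 3. Proof of Theorem 2(1)

The following lemma is standard; see also [SP, Tag 09B8]. We include the usual successive approximation argument.

**Lemma 3.** *Let $I$ be finitely generated, and let $(M_k)$ be an adic system with limit $L$. Then $L/I^kL\to M_k$ is bijective for all $k$. In particular, $L$ is $I$-adically complete.*

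*Proof.* The map $L\to M_k$ is onto, and its kernel $L_k$ contains $I^kL$. The module $L$ is complete and separated for the filtration $(L_m)$. The definition of an adic system gives $L_m=I^mL+L_{m+1}$. So each $x\in L_k$ is a convergent sum $\sum_{m\ge k}x_m$ with $x_m\in I^mL$.

Let $g_1,\dots,g_r$ generate $I^k$, and write $x_m=\sum_jg_jy_{jm}$ with $y_{jm}\in I^{m-k}L$. Each series $y_j=\sum_my_{jm}$ converges, and $x=\sum_jg_jy_j\in I^kL$. ∎

Now let $I$ be weakly proregular and let $(M_k)$ be flat. Choose a surjection from a free module $F$ onto $L$. It induces exact sequences
$$0\to R_k\to F/I^kF\to M_k\to0. \tag{3}$$
Since $M_k$ is flat over $A_k$, so is $R_k$, and (3) stays exact after tensoring with any $A_k$-module. In particular $R_{k+1}/I^kR_{k+1}\cong R_k$. Thus $(R_k)$ is again a flat adic system. Its limit $R$ fits into an exact sequence
$$0\to R\to\widehat F\to L\to0. \tag{4}$$

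Let $N$ be an $A_k$-module. By Lemma 3, tensoring (4) with $N$ gives the same result as tensoring (3) with $N$. So $N\otimes R\to N\otimes\widehat F$ is injective. Since $\widehat F$ is adically flat by Theorem 1, we get
$$\operatorname{Tor}_1(N,L)=0,\qquad \operatorname{Tor}_{i+1}(N,L)\cong\operatorname{Tor}_i(N,R)\quad(i\ge1).$$
Induction on $i$, for all flat adic systems at once, shows that $\operatorname{Tor}_i(N,L)=0$ for all $i>0$. Every $I$-torsion module is a directed union of submodules killed by powers of $I$, so $L$ is adically flat. ∎

## 4. Proof of Theorem 2(2)

This proof is independent of Sections 2 and 3. It uses only that each $M_k$ is flat over $A_k$ and that the transitions are onto. With $P=\prod M_k$, we have an exact sequence
$$0\to L\to P\xrightarrow{1-s}P\to0. \tag{5}$$
Let $N$ be a finitely generated module, and let $G$ be a resolution of $N$ by free modules of finite rank. Tensoring with $G$ commutes with products, and $M_k$ is flat over $A_k$. Hence
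$$\operatorname{Tor}_i(N,P)=\prod_k \bigl(H_i(G/I^kG)\otimes_{A_k}M_k\bigr).$$

Fix $i>0$. The Artin–Rees lemma gives $c\ge1$ such that
$$dG_i\cap I^{k+c}G_{i-1}\subseteq I^k\,dG_i\qquad\text{for all }k. \tag{6}$$
If $z\in G_i$ is a cycle modulo $I^{k+c}$, then (6) gives $dz=dw$ with $w\in I^kG_i$. The element $z-w$ is a cycle of $G$, hence a boundary. So the map $H_i(G/I^{k+c}G)\to H_i(G/I^kG)$ is zero, and $s^c=0$ on $\operatorname{Tor}_i(N,P)$.

Thus $1-s$ is bijective on $\operatorname{Tor}_1(N,P)$ and on $\operatorname{Tor}_2(N,P)$. By (5), $\operatorname{Tor}_1(N,L)=0$. This holds for every finitely generated $N$, so $L$ is flat. ∎

## 5. Two remarks

Neither remark is needed above.

**Artin–Rees can be avoided.** If $I=xA$, then (6) is immediate: choose $c$ at which the ascending chain of submodules $\{g\in G_{i-1}:x^cg\in dG_i\}$ has stabilized.

For general $I$, use induction on the number of generators, and write $I=xA+J$. Put
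$$M_{j,k}=M_m/(x^jA+J^k)M_m,$$
which is independent of $m\ge j+k$. For fixed $j$, this is a flat $J$-adic system over $A/x^jA$. By induction, its limit $L^{(j)}$ is flat over $A/x^jA$.

The kernels $x^jM_{j+1,k}$ of the maps $M_{j+1,k}\to M_{j,k}$ have surjective transitions in $k$, so $L^{(j+1)}\to L^{(j)}$ is onto. The principal case of Section 4 now shows that $L=\varprojlim L^{(j)}$ is flat.

**What Section 2 proves without flatness.** Let $I=(a_1,\dots,a_n)$ be any finitely generated ideal. Let $M$ be any module such that the systems $H_p(K(e)\otimes M)$, $p>0$, are pro-zero. Then Step 1 holds for a suitable choice of the $e_k$, and Step 2 and the sequence (2) are unchanged. They show that
$$\operatorname{Tor}_i(N,M)\to\operatorname{Tor}_i(N,\widehat M)$$
is bijective for all $i\ge0$ and all $I$-torsion modules $N$.
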